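\documentclass[3p,preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Wu--Chen Lower Bound on the Domination Number of Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domination number $\gamma(Q_n)$ of the $n$-dimensional hypercube is the least size of a binary code of length $n$ with covering radius at most 1. For $n$ divisible by 6, Wu and Chen (2024) raised van Wee's bound $\gamma(Q_n)\geq\frac{2^n}{n}$ to $\gamma(Q_n)\geq\frac{(n-2)2^n}{n^2-2n-2}$ by means of a long case analysis. We give a short, self-contained proof of their bound. It consists of one discharging rule and one count of pairs and triples on $n-1$ points, and it covers every multiple of 6, including $n=6$.
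\end{abstract}

\end{frontmatter}

\section{Introduction}

Finding the smallest dominating set of a hypercube is the case of radius one in the binary covering code problem, and it is solved only for small or special dimensions. We refer to \cite{CohenBook} for background and to \cite{GP} for recent computational bounds on covering codes.

We take the vertex set of the \emph{hypercube} $Q_n$ to be $V=\mathbb{F}_2^n$. Let $e_1,\ldots,e_n$ be the unit vectors, and put $e_0\coloneqq0$. The \emph{closed neighborhood} of a vertex $v$ then consists of the $n+1$ distinct vertices
\begin{equation}
N[v]=\{v+e_k: 0\leq k\leq n\}.
\end{equation}
A set $D\subseteq V$ is \emph{dominating} if it meets every closed neighborhood, and $\gamma(Q_n)$ is the least size of such a set. From now on, $D$ is a fixed dominating set.

\begin{definition}
The \emph{excess} of a vertex $u$ is $\delta_u\coloneqq|N[u]\cap D|-1\geq0$. For $S\subseteq V$, put $\delta_S\coloneqq\sum_{u\in S}\delta_u$.
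\end{definition}

Since every closed neighborhood has $n+1$ vertices,
\begin{equation}\label{eq:basic}
|N[u]\setminus D|=n-\delta_u\qquad\text{and}\qquad \delta_V=(n+1)|D|-2^n.
\end{equation}
A lower bound on $\delta_V$ is therefore a lower bound on $|D|$. Van Wee \cite{vanWee} proved $\gamma(Q_n)\geq2^n/n$ for even $n$ in this way, starting from the following parity property. We include its proof.

\begin{theorem}[van Wee]\label{thm:parity}
If $n$ is even and $v\notin D$, then $\delta_{N[v]}$ is odd.
\end{theorem}

\begin{proof}
We have $\delta_{N[v]}=\sum_{c\in D}|N[c]\cap N[v]|-(n+1)$. Each term of the sum is even, because $c\neq v$ and so $x\mapsto x+c+v$ is an involution of $N[c]\cap N[v]$ without fixed points.
\end{proof}

Habsieger \cite{Habsieger} found further congruences for the excess. Using them, Wu and Chen \cite{WuChen} improved van Wee's bound when 6 divides $n$; their result is Theorem~\ref{thm:main} below. We follow their idea of studying, for each $u$ of excess 1, the vertices $v\in N[u]\setminus D$ with $\delta_{N[v]}\geq3$. They show that there are at least three such $v$, except for certain $u$ near a vertex of larger excess. Most of their proof is spent on classifying these exceptions, in five cases with subcases, and on bounding their number.

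We remove both steps. The classification is replaced by Lemma~\ref{lem:local}. Its statement can be extracted from Lemmas 1 and 2 of \cite{WuChen}, but we prove it directly, by discarding the two directions that lead from $u$ into $D$ and counting triples on the other $n-1$. The count is the classical one showing that a minimum covering of pairs by triples on $6k+5$ points covers one pair three times; see Fort and Hedlund \cite{FH}. It takes the place of Habsieger's congruence modulo 3. Pair coverings have been applied to covering codes before, for instance by Zhang \cite{Zhang}. The enumeration of the exceptions is made unnecessary by a discharging rule that sends charge only to vertices of locally largest excess.

\section{Generalities}

Throughout this section, $n$ is a positive multiple of 6. Our aim is the inequality $|V\setminus D|\leq(n-3)\delta_V$. We begin with the structure around a vertex of excess 1.

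\begin{lemma}\label{lem:local}
If $\delta_u=1$, then at least one of the following holds.
\begin{enumerate}[label=\upshape(\Alph*)]
\item There are two vertices $v\in N[u]\setminus D$ for which $N[v]$ contains a vertex of excess at least $2$.
\item There are three vertices $v\in N[u]\setminus D$ for which $N[v]\setminus\{u\}$ contains a vertex of positive excess.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $u=0$, and let $I\coloneqq\{i\in\{0,1,\ldots,n\}: e_i\notin D\}$. Then $|I|=n-1$. Call a 3-subset $\{i,j,k\}$ of $I$ a \emph{block} if $e_i+e_j+e_k\in D$. For a pair $\{i,j\}\subseteq I$, let $t_{ij}$ be the number of blocks containing it, and call the pair \emph{irregular} if $t_{ij}\neq1$. Note that
\begin{equation}\label{eq:t}
|N[e_i+e_j]\cap D|\geq t_{ij}.
\end{equation}

We claim that if $\{i,j\}$ is irregular, then $N[e_i]\setminus\{0\}$ contains a vertex of positive excess. If $t_{ij}\geq2$, then $e_i+e_j$ is such a vertex, by \eqref{eq:t}. If $t_{ij}=0$, then $e_i+e_j$ is dominated by some $e_i+e_j+e_a\in D$. Here $a\notin\{i,j\}$ because $e_i,e_j\notin D$, and so $a\notin I$ because no block contains $\{i,j\}$. Thus $e_i+e_a\neq0$ is dominated by both $e_a$ and $e_i+e_j+e_a$, which proves the claim.

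Each block contains three pairs, so the sum of $t_{ij}$ over all pairs in $I$ is divisible by 3. The number of pairs is $\binom{n-1}{2}\equiv1\pmod 3$, so some pair is irregular. If there are two irregular pairs, their union has at least three elements, and the claim gives (B).

Otherwise, let $\{i,j\}$ be the only irregular pair. Summing over all pairs, and then over the $n-2$ pairs containing $i$, we get
\begin{equation}
t_{ij}+\binom{n-1}{2}-1\equiv0\pmod 3,\qquad t_{ij}+(n-3)\equiv0\pmod 2,
\end{equation}
where the second sum counts each block containing $i$ twice. Hence $t_{ij}$ is an odd multiple of 3. By \eqref{eq:t}, the vertex $e_i+e_j$ has excess at least 2, so (A) holds with $v=e_i$ and $v=e_j$.
\end{proof}

Now give one unit of charge to each vertex outside $D$, and apply the following rule.
\begin{quote}
\emph{Each $v\notin D$ divides its unit equally among the vertices of $N[v]$ whose excess is largest in $N[v]$.}
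\end{quote}

\begin{lemma}\label{lem:charge}
Every vertex $u$ receives at most $(n-3)\delta_u$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:parity}, the largest excess in $N[v]$ is positive for every $v\notin D$. So if $\delta_u=0$, then $u$ receives nothing. In general, $u$ receives at most one unit from each of the $n-\delta_u$ vertices of $N[u]\setminus D$. If $\delta_u\geq2$, this is at most $n-2\leq2(n-3)\leq(n-3)\delta_u$.

Let $\delta_u=1$, so that there are $n-1$ possible senders, and apply Lemma~\ref{lem:local}. Under (A), two of them send nothing to $u$, so $u$ receives at most $n-3$. Under (B), let $v$ be one of the three vertices. If $v$ sends anything to $u$, then the largest excess in $N[v]$ is 1, so $v$ divides its unit into $\delta_{N[v]}$ parts. This number is at least 2 by (B) and is odd by Theorem~\ref{thm:parity}. Hence $v$ sends at most $\frac13$ to $u$, and $u$ receives at most $(n-4)+3\cdot\frac13=n-3$.
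\end{proof}

\begin{theorem}[Wu and Chen]\label{thm:main}
For every positive multiple $n$ of $6$,
\[
\gamma(Q_n)\geq\frac{(n-2)2^n}{n^2-2n-2}.
\]
\end{theorem}

\begin{proof}
The total charge is $2^n-|D|$. Summing Lemma~\ref{lem:charge} over all $u$ and using \eqref{eq:basic}, we obtain
\[
2^n-|D|\leq(n-3)\delta_V=(n-3)\bigl((n+1)|D|-2^n\bigr).
\]
This rearranges to $(n^2-2n-2)|D|\geq(n-2)2^n$, and $D$ was an arbitrary dominating set.
\end{proof}

\begin{corollary}\label{cor}
For $n=6,12,18,24,30$, the number $\gamma(Q_n)$ is at least $12$, $348$, $14666$, $701709$, $35876816$, respectively.
\end{corollary}

\section{Conclusion}

Theorem~\ref{thm:main} and the last four values in Corollary~\ref{cor} are due to Wu and Chen \cite{WuChen}; our contribution is the proof. Their argument assumes $n\geq12$ and quotes the value $\gamma(Q_6)=12$ of Stanton and Kalbfleisch \cite{SK} for the remaining case, whereas the argument above yields $\gamma(Q_6)\geq12$ as well.

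The proof also shows where the gain over van Wee's bound comes from. For any even $n$, the same rule gives each vertex $u$ at most $(n-1)\delta_u$, which yields $\gamma(Q_n)\geq2^n/n$. When 3 also divides $n$, the blocks in Lemma~\ref{lem:local} cannot form a Steiner triple system on $n-1$ points, and the resulting irregular pairs lower the factor from $n-1$ to $n-3$.

\end{document}
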